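# Nearly Gorenstein versus almost Gorenstein rings in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumashiro proved that a one-dimensional nearly Gorenstein local ring is almost Gorenstein if and only if its canonical ideal has reduction number at most two. We extend this characterization to every dimension. In dimension at least three, a nearly Gorenstein local ring that is not Gorenstein is almost Gorenstein if and only if it has minimal multiplicity. In dimension two this fails, and we give a criterion using the blow-up of the canonical ideal. We also determine all pairs (dimension, type) that occur for rings of dimension at least three with both properties.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Cohen–Macaulay local ring of dimension $d\ge1$ with a canonical module $\omega$ and infinite residue field. We write $e$ for its multiplicity, $r$ for its type, $G=\operatorname{gr}_{\mathfrak m}R$, and $\tau$ for the trace ideal of $\omega$. The reduction number of an ideal $I$ is $\operatorname{red}(I)$.

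The ring $R$ is *nearly Gorenstein* if $\tau\supseteq\mathfrak m$ [HHS]. It is *almost Gorenstein* if there is an exact sequence $0\to R\to\omega\to C\to0$ with $\mu(C)=e(C)$ [GTT]. It has *minimal multiplicity* if $e=\mu(\mathfrak m)-d+1$, or equivalently $\operatorname{red}(\mathfrak m)\le1$.

### Previous results

In dimension one, almost Gorenstein rings are nearly Gorenstein [HHS, Proposition 6.1]. Kumashiro [K, Theorem 1.1] showed that they are exactly the nearly Gorenstein rings of canonical reduction number at most two. Hoang and Matsuoka [HM] recently gave another one-dimensional criterion, using traces of powers of the canonical ideal.

In higher dimension neither property implies the other. Herzog, Hibi and Stamate proved a sufficient condition: a nearly Gorenstein ring of minimal multiplicity is almost Gorenstein [HHS, Theorem 6.6]. The results we know in the opposite direction concern special classes.

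- Miyashita showed that a non-Gorenstein ring with both properties has minimal multiplicity if it is a standard graded affine semigroup ring [M1], or a standard graded domain over an algebraically closed field of characteristic zero [M2]. The latter uses work of Higashitani [Hi].
- Endo and Yoshida [EY] classified the nearly Gorenstein Rees algebras of ideals of finite colength in a two-dimensional regular local ring. The non-Gorenstein ones are almost Gorenstein of minimal multiplicity.
- Okuma, Watanabe and Yoshida [OWY] compared the two properties for two-dimensional cone singularities.

### New results

We can work under the hypothesis
$$\tau\text{ is a reduction of }\mathfrak m. \tag{$*$}$$
It holds whenever $R$ is nearly Gorenstein but not Gorenstein. It implies that $R$ is not Gorenstein but is Gorenstein on the punctured spectrum. Hence $\omega$ is isomorphic to a fractional ideal $K$, and $\tau=(R:K)K$. Let $T=\operatorname{Proj}\bigoplus_{n\ge0}K^n$ be the blow-up of $K$. Neither $T$ nor $\operatorname{red}(K)$ depends on the choice of $K$.

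**Theorem A.** *Let $R$ be nearly Gorenstein and not Gorenstein.*

1. *If $d=1$, then $R$ is almost Gorenstein if and only if $\operatorname{red}(K)\le2$.*
2. *If $d=2$, then $R$ is almost Gorenstein if and only if $\operatorname{red}(K)\le1$ and $\mathfrak m\mathcal O_T$ is invertible outside a finite set.*
3. *If $d\ge3$, then $R$ is almost Gorenstein if and only if it has minimal multiplicity.*

*Parts (2) and (3) hold assuming only $(*)$. In that case the equivalent conditions in (3) force $R$ to be nearly Gorenstein.*

Part (1) is Kumashiro's theorem. The "if" direction of (3) for nearly Gorenstein rings is the theorem of Herzog, Hibi and Stamate. The remaining assertions are new. They need no grading, reducedness, or assumption on the characteristic.

**Theorem B.** *Let $R$ be almost Gorenstein and nearly Gorenstein, but not Gorenstein, with $d\ge4$. Then one of the following holds.*

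- (a) *$d=4$, $r=2$, and $G$ is the ring defined by the $2\times2$ minors of a generic $2\times3$ matrix.*
- (b) *$r\ge2d-3$, and $\operatorname{Proj}G$ has a component of multiplicity two whose underlying variety is a smooth rational scroll of dimension $d-1$.*

In particular, if $d\ge5$ and $G$ is reduced, then a ring with both properties is Gorenstein. This applies to all reduced standard graded Cohen–Macaulay $k$-algebras. Without reducedness of $G$, the bound in (b) is sharp in every dimension.

**Theorem C.** *Let $d\ge3$ and $r\ge2$. There is an almost Gorenstein, nearly Gorenstein local ring of dimension $d$ and type $r$ if and only if*
$$r\ge2d-3\qquad\text{or}\qquad(d,r)\in\{(3,2),(4,2)\}.$$
*Each such pair is realized by a normal isolated singularity over $\mathbb C$.*

The proofs use $(*)$ to factor $\mathcal O(1)$ on $\operatorname{Proj}G$ into two globally generated line bundles. For an almost Gorenstein ring of dimension two, a length count gives minimal multiplicity as soon as both factors are positive on one component. In dimension three, a general hyperplane section always has such a component.

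## 2. Preliminaries and dimension one

A *general* element of a finite module $N$ is one whose image lies in a suitable dense open subset of $N/\mathfrak mN$. For $x\in\mathfrak m$, we write $x^*$ for its image in $G_1$. Associated graded modules are $\mathfrak m$-adic. We use the following standard facts.

**(F1)** A nonzero cokernel $C$ of an injection $R\to\omega$ is Cohen–Macaulay of dimension $d-1$ [GTT, Lemma 3.1]. Thus $e(C)\ge\mu(C)\ge r-1$.

If $R$ is almost Gorenstein and not Gorenstein, we can choose $K\supset R$ such that $1\notin\mathfrak mK$ and $C=K/R$ has $e(C)=\mu(C)=r-1$ [GTT, Corollary 3.10]. We always make this choice for such rings.

Let $\mathfrak q$ be generated by general $x_1,\dots,x_{d-1}\in\mathfrak m$. These form a regular sequence on both $R$ and $C$, and $\mathfrak mC=\mathfrak qC$. Hence $\operatorname{gr}C$ is free over $k[x_1^*,\dots,x_{d-1}^*]$, with $r-1$ basis elements of degree zero. Since $\mathfrak mK\cap R=\mathfrak m$, we also have
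$$\mathfrak mK=\mathfrak qK+\mathfrak m. \tag{2.1}$$

**(F2)** Let $d\ge2$, let $x\in\mathfrak m$ be general, and put $\bar R=R/xR$. Then $\bar R$ has the same type and multiplicity as $R$, and its embedding dimension is one less. It is almost Gorenstein if and only if $R$ is [GTT, Theorem 3.7]. Condition $(*)$ passes to $\bar R$, because the canonical trace of $\bar R$ contains $\tau\bar R$.

**(F3)** There is a flat local extension $R\to R'$ with maximal ideal $\mathfrak mR'$ and residue field $\bar k$. It preserves $d$, $e$, $r$, the embedding dimension, condition $(*)$, and the almost Gorenstein property.

**Lemma 2.1.** *Let $d=1$, suppose $R$ is not Gorenstein, and put $B=\mathfrak m:\mathfrak m$. Then $\dim_kB/\mathfrak m=r+1$, and the following hold.*

- (a) *If $R$ is almost Gorenstein, then $K^n=B$ for $n\ge2$. Hence $T=\operatorname{Spec}B$.*
- (b) *Suppose the maximal ideals $\mathfrak n$ of $B$ for which $\mathfrak mB_{\mathfrak n}$ is principal contribute at least $r$ to the sum $\sum_{\mathfrak n}\dim_k(B/\mathfrak m)_{\mathfrak n}$. Then $R$ has minimal multiplicity.*
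- (c) *If $R$ satisfies $(*)$ and has minimal multiplicity, then it is almost Gorenstein.*

*Proof.* Since $R$ is not a discrete valuation ring, $B=R:\mathfrak m$. So $B/R\cong\operatorname{Ext}^1_R(k,R)$ has length $r$.

(a) This is known from [GMP]; we recall the argument. By (2.1), $\mathfrak mK=\mathfrak m$. Thus $R\subset K\subseteq B$ and $K:K^2=R:K=\mathfrak m$. Canonical duality gives
$$K^2=K:\mathfrak m=K:\mathfrak mK=R:\mathfrak m=B.$$
Since $KB=B$, the assertion follows.

(b) Suppose $\mathfrak mB_{\mathfrak n}$ is not principal. Then $\dim_k(B/\mathfrak m)_{\mathfrak n}=1$, so $\mathfrak mB_{\mathfrak n}=\mathfrak nB_{\mathfrak n}$. Localizing $\operatorname{End}_B(\mathfrak m)=B$ gives $\operatorname{End}(\mathfrak nB_{\mathfrak n})=B_{\mathfrak n}$. A one-dimensional Cohen–Macaulay local ring with this property is a discrete valuation ring, a contradiction. So $\mathfrak m$ is a locally principal ideal of the semilocal ring $B$. Hence $\mathfrak m=yB$ for some $y$, and $\mathfrak m^2=y\mathfrak m$.

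(c) From $\mathfrak m^2=y\mathfrak m$ we get $\mathfrak m=yB$. Then $(*)$ gives $(R:K)KB=yB$, so $KB$ is invertible. Hence $KB=wB$ for a general $w\in K$. After replacing $K$ by $w^{-1}K$, we have $R\subseteq K\subseteq B$. Thus $\mathfrak m(K/R)=0$. ∎

Combining (c) with (F2) gives the following.

**Corollary 2.2.** *In any dimension, a ring of minimal multiplicity satisfying $(*)$ is almost Gorenstein.*

*Proof of Theorem A(1).* Necessity is Lemma 2.1(a). Conversely, scale $K$ so that $1\in K$ and $K^3=K^2$. Then
$$\mathfrak mK\cdot K=(R:K)K^3=(R:K)K^2=\mathfrak mK\subseteq K.$$
So $\mathfrak mK\subseteq K:K=R$, and $R$ is almost Gorenstein. ∎

## 3. Two line bundles

In Sections 3–6 we assume $(*)$ and $d\ge2$.

Let $Y$ be the blow-up of $\mathfrak m$, let $X=\operatorname{Proj}G$ be its closed fibre, and put $H=\mathcal O_X(1)$. By $(*)$, the fractional ideal sheaves
$$\mathcal L=K\mathcal O_Y,\qquad\mathcal A=(R:K)\mathcal O_Y$$
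have product $\tau\mathcal O_Y=\mathfrak m\mathcal O_Y$. Both are therefore invertible. Let $L$ and $A$ be their restrictions to $X$. These are generated by the global sections coming from $K$ and $R:K$, respectively. Writing line bundles additively, we have
$$H=A+L.$$

The bundle $L$ is the sheaf associated with $\operatorname{gr}\omega$. A general $x\in\mathfrak m$ is superficial for $R$ and $\omega$. So the corresponding objects for $R/xR$ are the hyperplane section $X\cap\{x^*=0\}$ and the restrictions of $H$, $L$, $A$ to it.

Intersection numbers of globally generated line bundles are nonnegative on every subvariety. If $N$ is such a bundle, $\varphi_N$ denotes the morphism it defines. For an integral subvariety $V$ of dimension $n$, we have $N^jH^{n-j}\cdot V>0$ exactly when $\dim\varphi_N(V)\ge j$. When no subvariety is indicated, intersection numbers are taken on $X$.

**Lemma 3.1.** *Suppose $R$ is almost Gorenstein. The section $1\in K$ of $L$ defines an effective Cartier divisor $Z\subset X$, and $L|_Z$ is the sheaf associated with $\operatorname{gr}C$. Consequently:*

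- (a) *$LH^{d-2}=r-1$;*
- (b) *if $d\ge3$, then $H^0(Z,-A)=0$.*

*Proof.* Induction on (2.1) gives $\mathfrak m^nK=\mathfrak q^nK+\mathfrak m^n$.

The generators of $\mathfrak q$ form a regular sequence on $R$ and $C$. Hence $\operatorname{Tor}_1^R(R/\mathfrak q,C)=0$, and $R/\mathfrak q^n$ has a filtration with $R/\mathfrak q$-free factors. It follows that $\operatorname{Tor}_1^R(R/\mathfrak q^n,C)=0$, so $\mathfrak q^nK\cap R=\mathfrak q^n$. Therefore $\mathfrak m^nK\cap R=\mathfrak m^n$ for all $n$, and
$$0\to G\to\operatorname{gr}K\to\operatorname{gr}C\to0$$
is exact. Sheafifying proves the first assertion.

Part (a) holds because $\operatorname{gr}C$ has multiplicity $r-1$. If $d\ge3$, then $\operatorname{gr}C$ has depth at least two, so
$$H^0(Z,-A)=H^0(Z,L-H)=(\operatorname{gr}C)_{-1}=0.\qquad∎$$

## 4. Dimension two

Let $d=2$. Let $E$ be the closed fibre of $T$, and let $\Sigma\subseteq E$ be the closed set where $\mathfrak m\mathcal O_T$ is not invertible.

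Since $K\mathcal O_Y$ is invertible, $Y$ is also the blow-up of $\mathfrak mK$, and hence the blow-up of $T$ along $\mathfrak m\mathcal O_T$. We obtain a morphism
$$\pi:Y\to T,\qquad\pi^*\mathcal O_T(1)=\mathcal L,\qquad\pi^{-1}(E)=X,$$
which is an isomorphism over $T\setminus\Sigma$.

Let $\Gamma_i$ be the reduced one-dimensional components of $X$, with multiplicities $m_i$. Call $\Gamma_i$ *horizontal* if $L\cdot\Gamma_i>0$. Horizontal components are not contracted by $\pi$.

### Proof of Theorem A(2)

Suppose $R$ is almost Gorenstein, so that $\mathfrak mK=xK+\mathfrak m$ for a general $x$.

*The set $\Sigma$ is finite.* Let $\mathcal O$ be the local ring of a point of $T$, and write $K\mathcal O=w\mathcal O$. Then $w^{-1}\in\mathcal O$ and
$$\mathfrak m\mathcal O=x\mathcal O+w^{-1}\mathfrak m\mathcal O.$$
If $w^{-1}$ is not a unit, Nakayama's lemma gives $\mathfrak m\mathcal O=x\mathcal O$. So $\Sigma$ lies in the affine chart $\operatorname{Spec}R[K]$, where the section $1$ does not vanish. Being also projective over $k$, it is finite.

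*The reduction number is at most one.* Let $Y'\subset Y$ be the zero scheme of the section $1$ of $\mathcal L$. Its closed fibre is the finite scheme $Z$. Thus $Y'$ is proper and quasi-finite over $R$, hence finite.

Put $N=H^0(Y,\mathcal L/\mathcal O_Y)=H^0(Y',\mathcal L|_{Y'})$. Since $\operatorname{gr}C$ is free over $k[x^*]$ on elements of degree zero,
$$N/\mathfrak mN=H^0(Z,L|_Z)=(\operatorname{gr}C)_0.$$
By Nakayama's lemma, $K\to N$ is onto.

A general $b\in K$ generates $\mathcal L$ at the points of $Z$, hence along all of $Y'$. So $bK$ maps onto $H^0(Y,\mathcal L^2/\mathcal L)$, and
$$K^2\subseteq bK+H^0(Y,\mathcal L).$$
Since $K$ has depth two, $H^0(Y,\mathcal L)\subseteq H^0(Y\setminus X,\mathcal L)=K$. Hence $K^2=(1,b)K$. The analytic spread of $K$ is two because $\deg L=r-1>0$. So $(1,b)$ is a minimal reduction, and $\operatorname{red}(K)\le1$.

*The converse.* Suppose that $K^2=(a,b)K$ with $a,b\in K$, and that $\Sigma$ is finite. If $a,b$ are linearly independent modulo $\mathfrak mK$, then
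$$\mu(K^n)\le(n+1)+(r-2)n.$$
Otherwise $\mu(K^n)$ is bounded. In either case, $\mathcal O_T(1)$ has degree at most $r-1$ on the one-dimensional part of $E$. Since $\Sigma$ is finite, $\pi$ is an isomorphism near the generic point of each horizontal component. Therefore $\deg L\le r-1$.

A general $w\in K$ is a nonzerodivisor and gives a regular section of $L$. The module $\operatorname{gr}(K/Rw)$ is a quotient of $\operatorname{gr}K/Gw$, whose Hilbert polynomial is the constant $\deg L$. Thus $e(K/Rw)\le r-1$. By (F1), $R$ is almost Gorenstein. ∎

The next proposition is the main step towards higher dimension.

**Proposition 4.1.** *Let $d=2$ and let $R$ be almost Gorenstein. If both $A$ and $L$ have positive degree on some component $\Gamma_i$, then $R$ has minimal multiplicity.*

*Proof.* We have just shown that $\Sigma$ is finite. So each horizontal component meets $\pi^{-1}(\Sigma)$ in a finite set. Choose a general $x\in\mathfrak m$ such that the Cartier divisor $\Delta=X\cap\{x^*=0\}$ avoids these finite sets.

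By the associativity formula for lengths, the scheme $\Delta^0=\Delta\setminus\pi^{-1}(\Sigma)$ satisfies
$$
\begin{aligned}
\dim_k\mathcal O(\Delta^0)
&\ge\sum_{\Gamma_i\text{ horizontal}}m_i\,(H\cdot\Gamma_i)\\
&=(r-1)+\sum_{\Gamma_i\text{ horizontal}}m_i\,(A\cdot\Gamma_i)\ \ge\ r.
\end{aligned}\tag{4.1}
$$
The equality uses Lemma 3.1(a), and the last inequality uses the hypothesis.

Put $\bar R=R/xR$ and $B=\bar{\mathfrak m}:\bar{\mathfrak m}$. By (F2), $\bar R$ is almost Gorenstein of type $r$. We may also assume that $x$ is regular on $R/\mathfrak a$, for a canonical ideal $\mathfrak a\subsetneq R$ fixed in advance. Then $\mathfrak a\bar R$ is a canonical ideal of $\bar R$.

Both $Y$ and $T$ are isomorphic to $\operatorname{Spec}R$ over the punctured spectrum. Let $\bar Y\subset Y$ and $\bar T\subset T$ be the scheme-theoretic closures of the punctured spectrum of $\bar R$.

- The scheme $\bar Y$ is the blow-up of $\bar{\mathfrak m}$. Its closed fibre is $\Delta$, since $x$ is superficial.
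- The scheme $\bar T$ is the blow-up of $\mathfrak a\bar R$. By Lemma 2.1(a) it equals $\operatorname{Spec}B$, and its closed fibre is $\operatorname{Spec}(B/\bar{\mathfrak m})$.

Over $T\setminus\Sigma$, the isomorphism $\pi$ identifies these two closures. Hence
$$\Delta^0\cong\operatorname{Spec}(B/\bar{\mathfrak m})\setminus\Sigma.$$
At points outside $\Sigma$, the ideal $\bar{\mathfrak m}$ of $B$ is locally principal. By (4.1) and Lemma 2.1(b), $\bar R$ has minimal multiplicity. By (F2), so does $R$. ∎

## 5. Dimension at least three

*Proof of Theorem A(3).* Sufficiency is Corollary 2.2. Suppose that $R$ is almost Gorenstein. By (F2) and (F3), we may assume that $d=3$ and that $k$ is algebraically closed. Then $X$ is a surface, and the divisor $Z$ of Lemma 3.1 is a nonempty curve.

We claim that $AL=\deg A|_Z$ is positive. Otherwise $A$ has degree zero on every component of $Z$. Since $A$ is globally generated, a general section then vanishes nowhere on $Z$. So $A|_Z$ is trivial, contradicting Lemma 3.1(b).

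Hence some reduced two-dimensional component $X'$ of $X$ has $AL\cdot X'>0$. Since $H=A+L$,
$$AH\cdot X'>0\qquad\text{and}\qquad LH\cdot X'>0.$$

Let $x\in\mathfrak m$ be general. By Bertini's irreducibility theorem, which holds in all characteristics [J, Théorème 6.3], the section $X'\cap\{x^*=0\}$ is irreducible. Its underlying curve is a component of $X\cap\{x^*=0\}$ on which both $A$ and $L$ have positive degree. Proposition 4.1 shows that $R/xR$ has minimal multiplicity. Hence so does $R$. ∎

The last assertion of Theorem A is Lemma 6.1(c) below.

## 6. The tangent cone

In this section $R$ satisfies $(*)$, has minimal multiplicity, and has dimension $d\ge3$. It is almost Gorenstein by Corollary 2.2. The ring $G$ is Cohen–Macaulay [Sa], and
$$e=r+1,\qquad\dim_kG_1=d+r.$$

We need the standard isomorphism $\operatorname{gr}\omega\cong\omega_G(d-1)$. To see it, present $\widehat R$ minimally as a quotient of a regular local ring $Q$. Lift the minimal graded resolution of $G$ over $\operatorname{gr}Q$ to a filtered $Q$-free resolution of $\widehat R$. The associated graded complex of its dual resolves a shift of $\omega_G$. So the induced filtration on $\widehat\omega$ has that shift as its associated graded module. An Artinian reduction of $G$ by linear forms has square-zero maximal ideal, so $\omega_G$ is generated in the single degree $d-1$. The induced filtration is therefore $\mathfrak m$-adic up to a shift.

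Together with Lemma 3.1(a), this gives
$$\omega_X=L-(d-1)H=-A-(d-2)H,\qquad AH^{d-2}=2. \tag{6.1}$$
Put $W=\omega/\mathfrak m\omega$. Since $G$ and $\omega_G$ have depth at least two, $H^0(X,L)=W$ and $H^0(X,nH)=G_n$.

**Lemma 6.1.**

- (a) *$h^0(X,A)\le3$.*
- (b) *If a subspace $U\subseteq H^0(X,A)$ generates $A$, then $UW=G_1$.*
- (c) *$R$ is nearly Gorenstein.*

*Proof.* Let $y_1,\dots,y_{d-2}\in G_1$ be any regular sequence. Let $X=X_{d-1}\supset\dots\supset X_1$ be the successive linear sections, with $\dim X_j=j$. The corresponding quotients of $G$ and $\omega_G$ have depth at least two. Therefore
$$H^0(X_j,\mathcal O)=k,\qquad H^0(X_1,L)=W,\qquad H^0(X_1,H)=G_1/\langle y_1,\dots,y_{d-2}\rangle.$$
On the curve $X_1$ we have $\omega_{X_1}=-A$, $\deg A=2$, and $\deg L=r-1>0$.

If $N$ is a nontrivial globally generated line bundle on $X_j$, then $H^0(X_j,-N)=0$. Indeed, a nonzero map $N\to\mathcal O$ sends some global section to a nonzero constant, so it is an isomorphism. This applies to $N=L$, $A$ and $2A$.

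(a) By duality, $h^1(X_1,\mathcal O)=h^0(X_1,-A)=0$ and $h^1(X_1,A)=h^0(X_1,-2A)=0$. Riemann–Roch gives $h^0(X_1,A)=3$. Each restriction $H^0(X_j,A)\to H^0(X_{j-1},A)$ has kernel $H^0(X_j,-L)=0$. This proves (a).

(b) The subspace $UW\subseteq G_1$ has no base points, so we may choose the $y_i$ in $UW$. Two general elements of $U$ generate $A$ on $X_1$. They give an exact sequence on $X_1$:
$$0\to L-A\to L^{\oplus2}\to H\to0.$$
The group $H^1(X_1,L-A)$ is dual to $H^0(X_1,-L)=0$. Hence $UW$ maps onto $G_1/\langle y_1,\dots,y_{d-2}\rangle$, and so $UW=G_1$.

(c) Apply (b) to the image $U$ of $R:K$. It gives $\tau+\mathfrak m^2=\mathfrak m$, so $\tau=\mathfrak m$. ∎

This completes the proof of Theorem A.

### Proof of Theorem B

By Theorem A, the assumptions of this section hold. By Lemma 6.1(a), the image of $\varphi_A$ has dimension at most two, so $A^3$ is numerically zero. Expanding $H=A+L$ in (6.1) gives
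$$2=AL^{d-2}+(d-2)A^2L^{d-3}. \tag{6.2}$$

**Case 1: $A^2L^{d-3}>0$.** Since $d\ge4$, equation (6.2) forces
$$d=4,\qquad A^2L=1,\qquad AL^2=0.$$

We first show that $r=2$. For this we may extend scalars to $\bar k$. Exactly one reduced component $X'$ of $X$ has $A^2L\cdot X'>0$.

We claim that $L^3\cdot X'=0$. Otherwise $\varphi_L|_{X'}$ is quasi-finite near some closed point $p$. The bundle $A|_{X'}$ is nontrivial and globally generated, so it has a nonzero section vanishing at $p$. On a component through $p$ of the resulting divisor, $\varphi_L$ is generically finite. This gives $AL^2\cdot X'>0$, a contradiction.

It follows that $L^2H\cdot X'=0$, so $\dim\varphi_L(X')\le1$.

Any other reduced component $X''$ has $AH^2\cdot X''=0$. So $A$ is trivial on $X''$, and $\varphi_L$ is finite on $X''$. Since $G$ is Cohen–Macaulay, $X$ is connected in codimension one. If other components existed, one would meet $X'$ in a surface. On that surface $\varphi_L$ would be finite with image of dimension at most one, which is impossible.

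Thus $X'$ is the only component. Hence $L^3=0$ and
$$r-1=LH^2=L^3+2AL^2+A^2L=1.$$

Now work over $k$ again. We have $\dim W=2$ and $\dim G_1=6$. By Lemma 6.1, $W\otimes H^0(X,A)\to G_1$ is an isomorphism. Products of basis elements form a $2\times3$ matrix whose entries are a basis of $G_1$ and whose $2\times2$ minors vanish in $G$. So $G$ is a quotient of the generic determinantal ring. That ring is a four-dimensional domain, so it equals $G$. This is alternative (a).

**Case 2: $A^2L^{d-3}=0$.** Then $A^2H^{d-3}=0$, so the image of $\varphi_A$ has dimension at most one. Hence two sections $s,t$ generate $A$. They define a morphism $\varphi:X\to\mathbb P^1$ with $\varphi^*\mathcal O(1)=A$.

We use the classical construction of a scroll from a pencil; compare [Sc]. Projective bundles parametrize quotients. Let $\mathcal E_0$ be the cokernel of
$$W\otimes\mathcal O_{\mathbb P^1}(-1)\to G_1\otimes\mathcal O_{\mathbb P^1},\qquad w\mapsto(tw)\otimes s-(sw)\otimes t.$$
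The surjection $G_1\otimes\mathcal O_X\to H$ factors through $\varphi^*\mathcal E_0$. So $X$ is a closed subscheme of $\mathbb P(\mathcal E_0)\subseteq\mathbb P^1\times\mathbb P(G_1)$.

A general member of the pencil is a regular section of $A$, so multiplication by it is injective on $W$. Hence $\mathcal E_0$ has rank $(d+r)-r=d$. Write
$$\mathcal E=\mathcal E_0/\text{torsion}=\bigoplus_{i=1}^d\mathcal O(a_i),\qquad n=\sum_ia_i.$$
All $a_i$ are nonnegative because $\mathcal E$ is globally generated. A trivial summand would give a nonzero functional on $G_1$ vanishing on $sW+tW$, contrary to Lemma 6.1(b). So all $a_i\ge1$.

Let $D\subseteq X$ be the scheme-theoretic closure of the generic fibre of $\varphi$. It is nonempty since $AH^{d-2}=2$, and it lies in the smooth $d$-fold $\mathbb P(\mathcal E)$. Since $X$ is Cohen–Macaulay of pure dimension $d-1$, the scheme $D$ has pure dimension $d-1$ and no embedded points. It is therefore a Cartier divisor in $\mathbb P(\mathcal E)$.

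Let $F$ be the class of a fibre of $\mathbb P(\mathcal E)\to\mathbb P^1$, so that $F|_D=A|_D$. Components of $X$ contained in fibres contribute nothing to $AH^{d-2}$. Hence $FH^{d-2}\cdot D=2$, and $D$ has class $2H+bF$ for some integer $b$. Adjunction gives
$$\omega_D=\bigl(-(d-2)H+(n-2+b)F\bigr)|_D.$$

The natural map
$$\omega_D=\mathcal Hom_X(\mathcal O_D,\omega_X)\to\omega_X|_D$$
is an isomorphism on the generic fibre. By (6.1), it is a regular section of $(1-n-b)F|_D$. Intersecting with $H^{d-2}$ gives $2(1-n-b)\ge0$, that is,
$$b\le1-n.$$

In fibre coordinates $z_1,\dots,z_d$, the equation of $D$ is $\sum_{i\le j}g_{ij}z_iz_j$. Here $g_{ij}$ is a binary form of degree $\delta_{ij}=a_i+a_j+b$. For $i\ne j$,
$$\delta_{ij}\le1-\sum_{l\ne i,j}a_l\le3-d<0,\qquad\delta_{ii}+\delta_{jj}=2\delta_{ij}<0.$$
So all mixed terms vanish, and at most one square term occurs. After renumbering, the equation is $g_{11}z_1^2$. The form $g_{11}$ is constant, because no component of $D$ lies in a fibre.

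Thus $D$ is twice the smooth scroll $\mathbb P\bigl(\bigoplus_{i\ge2}\mathcal O(a_i)\bigr)$. Comparing degrees,
$$r+1=\deg X\ge\deg D=2(a_2+\dots+a_d)\ge2(d-1).$$
This is alternative (b). ∎

## 7. Sharpness

### Proof of Theorem C

For $d=3$ the numerical condition holds for every $r\ge2$. For $d\ge4$ it is necessary by Theorem B. It remains to construct examples.

We recall some facts about scrolls; see [Sc, §1]. Let $c\ge2$ and $a_1,\dots,a_c\ge1$, and put $n=\sum a_i$. Give $P=\mathbb C[s,t,z_1,\dots,z_c]$ the weights $1,1,-a_1,\dots,-a_c$, and let $P_b$ be its part of weight $b$.

The ring $S=P_0$, graded by degree in the $z_i$, is the homogeneous coordinate ring of a smooth rational normal scroll of dimension $c$ and degree $n$. It is a normal Cohen–Macaulay domain of dimension $c+1$ and embedding dimension $n+c$. Moreover,
$$P_b=\bigoplus_jH^0(jH+bF),\qquad\operatorname{Hom}_S(P_b,P_{b'})=P_{b'-b},\qquad\omega_S\cong P_{n-2}.$$
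The module $P_{n-1}$ is maximal Cohen–Macaulay, because $H^i(jH+(n-1)F)=0$ for $0<i<c$ and all $j$. For $j>-c$ this follows by pushing forward to $\mathbb P^1$. For $j\le-c$ it follows by Serre duality.

*The pairs $(3,2)$ and $(4,2)$.* Take $(a_i)=(1,2)$ or $(1,1,1)$. Then $\omega_S\cong P_1$, and $P_1P_{-1}=S_+$. The vertex is a nearly Gorenstein normal isolated singularity of minimal multiplicity three. It has type two and is almost Gorenstein by Corollary 2.2.

*The pairs with $r\ge2d-3$.* Take $c=d$ and $(a_i)=(r-d+1,1,\dots,1)$, so that $n=r\ge3$. The monomial
$$q_0=s^{\,r-2d+3}z_1^2$$
has weight $1-r$. Let $q=q_0+q_1$, where $q_1$ is a general linear combination of all monomials $s^it^jz_l^r$ of weight $1-r$. Let $R$ be the localization of $S/qP_{r-1}$ at the vertex. Since $qP_{r-1}\cong P_{r-1}$ is a maximal Cohen–Macaulay ideal, $R$ is Cohen–Macaulay of dimension $d$.

The form of lowest $z$-degree in $q$ is $q_0$, and $P$ is a domain. So $G=S/q_0P_{r-1}$. This is the coordinate ring of a divisor of class $2H+(1-r)F$, and its ideal contains no linear forms. Therefore
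$$e=2r+(1-r)=r+1,\qquad\mu(\mathfrak m)=r+d.$$
Thus $R$ has minimal multiplicity and type $r$.

Dualizing
$$0\to P_{r-1}\xrightarrow{\ q\ }S\to S/qP_{r-1}\to0$$
into $P_{r-2}$ shows that $\omega_R$ is the localization of $P_{-1}/qP_{r-2}$. Multiplication by $s$ and by $t$ gives two maps $\omega_R\to R$. Their images generate $\mathfrak m$, since every nonconstant monomial of weight zero is divisible by $s$ or $t$. So $R$ is nearly Gorenstein. It is almost Gorenstein by Corollary 2.2.

Finally, let $\Omega\subset\operatorname{Spec}P$ be the complement of $\{s=t=0\}\cup\{z_1=\dots=z_d=0\}$. It is a principal $\mathbb G_m$-bundle over $\operatorname{Spec}S$ minus the vertex, and $qP_{r-1}$ generates the ideal $(q)$ on $\Omega$. The monomials used in $q_1$ have no common zero on $\Omega$. By Bertini's theorem, $\{q=0\}\cap\Omega$ is smooth. Hence $R$ has an isolated singularity. Being Cohen–Macaulay of dimension at least two, it is a normal domain. ∎

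### Examples in dimension two

Let $M$ be a $2\times3$ matrix of nonunits in $Q=\mathbb C[[x,y,z,w]]$ such that $I_2(M)$ has height two, and put $R=Q/I_2(M)$. Then $\omega=\operatorname{coker}M$, with generators $e_1,e_2$. Each column $(f,g)^{\mathsf T}$ gives a map $\omega\to R$ sending $e_1\mapsto g$ and $e_2\mapsto-f$. So $R$ is nearly Gorenstein if the entries of $M$ generate the maximal ideal.

**Example 7.1 (Theorem A(3) fails for $d=2$).** For $n\ge2$, take
$$M=\begin{pmatrix}x&y&z\\w&z^n&y^n\end{pmatrix}.$$
Then $R$ is nearly Gorenstein of type two. It is almost Gorenstein because $\omega/Re_2\cong\mathbb C[[w]]$. Its spectrum contains the plane $y=z=0$ and the $n+1$ surfaces
$$y=\zeta z,\qquad\zeta w=xz^{n-1}\qquad(\zeta^{n+1}=1).$$
So $e\ge n+2$, whereas minimal multiplicity would mean $e=3$.

**Example 7.2 (both conditions in Theorem A(2) are needed).** First take
$$M=\begin{pmatrix}x&y&z^2\\z&w&y^2\end{pmatrix}.$$
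Then $R$ is nearly Gorenstein. The ideal $K\cong(x,z)$ has two generators, and its analytic spread is two. Indeed, a canonical ideal that is principal in codimension one and has a principal reduction is itself principal. So $\operatorname{red}(K)=0$.

For every minimal generator $u$ of $\omega$, the module $\omega/Ru$ is a quotient of $Q$ by three elements, one of which has order at least two. It is therefore not a discrete valuation ring. By (F1), $R$ is not almost Gorenstein.

Next, let $S$ be the homogeneous coordinate ring of a smooth plane quartic, and let $R$ be the local ring at the vertex of the Veronese subring $S^{(2)}$. Its canonical module is the localization of $\bigoplus_jS_{2j+1}$. Multiplication by linear forms shows that $R$ is nearly Gorenstein. Since $K^2\cong\mathfrak m$, the sheaf $\mathfrak m\mathcal O_T$ is invertible everywhere. But the fibre cone of $K$ is $S$, so $\operatorname{red}(K)=3$. By Theorem A(2), $R$ is not almost Gorenstein.
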